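\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unbounded Hilbert points in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial function $\varphi$ is a Hilbert point in $H^p(\T^d)$ if its norm cannot be decreased by adding a function orthogonal to it. When $d=1$ and $p\neq2$, the Hilbert points are the multiples of inner functions. Brevig, Ortega-Cerd\`a, and Seip asked whether a Hilbert point can be unbounded for some $d$ and some $p\neq2$. We show that this happens for every $d\geq2$ and every finite $p\neq 2$. Our examples lie arbitrarily close to $z_1-z_2$, and they are Hilbert points only for the exponents $2$ and $p$. They are obtained by convex integration, combined with a wave equation that governs the problem in logarithmic coordinates. In the opposite direction, we prove that Hilbert points enjoy higher integrability and that a Hilbert point with an inner--outer factorization is a multiple of an inner function.
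\end{abstract}

\maketitle

\section{Introduction}
Extremal problems in the Hardy spaces of the disc often have bounded solutions even though no boundedness is imposed. The classical instance is Beurling's theorem \cite{Beurling}, where a problem posed in $H^2(\T)$ produces an inner function. This paper concerns an extremal problem of this kind and the question of whether its solutions remain bounded in several variables.

Following Brevig, Ortega-Cerd\`a, and Seip \cite{BOS}, we call a nontrivial function $\varphi$ in $H^p(\T^d)$ a \emph{Hilbert point} in $H^p(\T^d)$ if $\|\varphi\|_p\leq\|\varphi+f\|_p$ for all $f$ in $H^p(\T^d)$ with $\langle f,\varphi\rangle=0$. (If $p<2$, then $f$ ranges over the closure of the polynomials orthogonal to $\varphi$.) Equivalently, the orthogonal projection onto the span of $\varphi$ is a contraction on $H^p(\T^d)$. For $1\leq p<\infty$, it is shown in \cite[Thm.~2.2]{BOS} that $\varphi$ is a Hilbert point if and only if
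\begin{equation}\label{eq:EL}
P\left(|\varphi|^{p-2}\varphi\right)=\lambda\varphi
\end{equation}
for some $\lambda>0$, where $P$ is the Riesz projection. The case $p=2$ is trivial.

For $d=1$ and $p\neq2$, the solutions of \eqref{eq:EL} are the multiples of inner functions \cite[Thm.~1.1]{BOS}. For $d\geq2$ there are other solutions, such as $z_1-z_2$ and the polynomials found in \cite{BB,BOS}. All these examples are bounded, and Brevig and Grepstad \cite{BG} proved that Hilbert points in $L^p$ spaces are always bounded. The paper \cite{BOS} ends with the problem of deciding whether an unbounded Hilbert point in $H^p(\T^d)$ exists for some $p\neq2$. Our main result solves this problem for all exponents and dimensions. We say that an analytic function $E$ in the polydisc is \emph{outer} if $\log|E|$ is the Poisson integral of a function in $L^1(\T^d)$ (see \cite{Rudin}).

\begin{theorem}\label{thm:main}
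Fix $d\geq2$ and $1\leq p<\infty$, $p\neq2$. There is an unbounded Hilbert point $\varphi$ in $H^p(\T^d)$. It can be chosen such that
\begin{enumerate}
\item[(a)] $\varphi=(z_1-z_2)E$ for an outer function $E$;
\item[(b)] $\varphi$ belongs to $H^q(\T^d)$ for every $q<\infty$;
\item[(c)] $\varphi$ is a Hilbert point in $H^q(\T^d)$ only for $q=2$ and $q=p$.
\end{enumerate}
There is a sequence of such functions that converges to $z_1-z_2$ in $H^q(\T^d)$ for every $q<\infty$.
\end{theorem}

Part (c) may be compared with the polynomial in three variables from \cite[Sec.~6]{BOS}. It is a Hilbert point for $q=2,4$, and the remaining exponents below $4$ were excluded numerically. The case $p=4$ of Theorem~\ref{thm:main} also says that the cubic Szeg\H{o} equation $i\partial_tu=P(|u|^2u)$ of G\'erard and Grellier \cite{GG} has unbounded standing waves $e^{-i\lambda t}\varphi$ when it is posed on $\T^2$.

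Two further results show what a Hilbert point cannot do. The first extends the one-variable theorem to all dimensions, and it shows that the linear factor in (a) cannot be removed.

\begin{theorem}\label{thm:outer}
Fix $1\leq p<\infty$, $p\neq2$. If a Hilbert point in $H^p(\T^d)$ is the product of an inner function and an outer function, then it is a multiple of an inner function.
\end{theorem}

The second shows that (b) is forced when $p<2$. In this range, boundedness is thus the only Lebesgue space condition that can fail.

\begin{theorem}\label{thm:int}
Let $\varphi$ be a Hilbert point in $H^p(\T^d)$.
\begin{enumerate}
\item[(a)] If $1\leq p<2$, then $\|\varphi\|_q=O\big(q^{d/(2-p)}\big)$ as $q\to\infty$.
\item[(b)] If $2<p<\infty$, then $\varphi$ is in $H^q(\T^d)$ for some $q=q(p,d)>p$.
\end{enumerate}
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:main}. Throughout the paper we fix $p\neq2$ and set
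\[a:=\max(p,2),\qquad b:=\min(p,2),\qquad \Phi(r):=r^a-r^b.\]
The function $\Phi$ decreases on an interval $[0,r_*]$, increases thereafter, and is negative precisely on $(0,1)$. If $\varphi=(z_1-z_2)e^f$ with $f$ symmetric, then \eqref{eq:EL} becomes a real problem: the spectrum of $\mre f$ should lie in the first and third quadrants, and that of $G=\Phi(|\varphi|)$ in the second and fourth. We relax the problem by also allowing points where $\Phi(|\varphi|)<G<0$. Rapid oscillations between the two solutions of $\Phi(r)=G$ then lead back to the original equation. This is the method of convex integration. It was applied to Euler--Lagrange equations by M\"uller and \v{S}ver\'ak \cite{MS}, and we use it with subsolutions in the manner of De Lellis and Sz\'ekelyhidi \cite{DS}.

Such oscillations never raise $|\varphi|$ above $1$, so large values must come from another source. We obtain them by letting $|\varphi|$ vary slowly as a function of $\log|x|$ and $\log|y|$, where $x$ and $y$ are angular coordinates centered at a point. To leading order, the equation then becomes the wave equation in these two logarithms. Two waves that start in the relaxed region can add up to an arbitrarily high peak. This step is the main new idea of the paper.

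The paper has four further sections. Theorems~\ref{thm:outer} and~\ref{thm:int} are proved in Section~\ref{sec:general}. The peaks are constructed in Section~\ref{sec:peaks}. In Section~\ref{sec:sub} we introduce subsolutions and two ways of modifying them, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and pose two questions.

\section{Outer functions and higher integrability}\label{sec:general}
Since $p\neq2$, we may rescale a Hilbert point so that $\lambda=1$ in \eqref{eq:EL}. If $p<2$, then \eqref{eq:EL} shows that $\varphi$ is in $H^2(\T^d)$. The normalized Hilbert points are therefore the nontrivial functions $\varphi$ in $H^a(\T^d)$ such that
\begin{equation}\label{eq:weak}
\int_{\T^d}\Phi(|\varphi|)\,\frac{g}{\varphi}\,dm_d=0
\end{equation}
for every $g$ in $H^a(\T^d)$, where $m_d$ is the Haar measure. It is enough to check \eqref{eq:weak} for polynomials $g$.

We will use Kolmogorov's inequality in the following form. Suppose that $f$ is analytic in the polydisc, that $f(0)$ is real, and that $\mre f$ is the Poisson integral of a function $v$ in $L^1(\T^d)$. Then the radial limits of $f$ satisfy
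\begin{equation}\label{eq:kolm}
m_d(\{|f|>t\})\leq C\|v\|_1/t.
\end{equation}
This follows from the one-variable inequality for the slices $\zeta\mapsto f(\zeta z)$. Approximating $f$ by its dilates, we see that the left-hand side of \eqref{eq:kolm} is $o(1/t)$ as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $\varphi$ be normalized, and set $r:=|\varphi|$. We write $\varphi=Ie^f$, where $I$ is inner, $f(0)$ is real, and $\mre f$ is the Poisson integral of $\log r$. For $0<\eps<1$, we apply \eqref{eq:weak} to $g=\varphi$ and $g=Ie^{(1-\eps)f}$. Subtracting and taking real parts, we get
\[\int_{\T^d}\Phi(r)(1-r^{-\eps})\,dm_d=-\int_{\T^d}\Phi(r)r^{-\eps}\big(1-\cos(\eps\mim f)\big)\,dm_d.\]
Since $-\Phi(r)r^{-\eps}\leq1$, the right-hand side is at most
\[2\int_{\T^d}\min\big(1,\eps^2|f|^2\big)\,dm_d=4\eps^2\int_0^{1/\eps}t\,m_d(\{|f|>t\})\,dt=o(\eps).\]
The integrand on the left-hand side is nonnegative. Dividing by $\eps$ and using Fatou's lemma, we find that the nonnegative function $\Phi(r)\log r$ has integral $0$. Hence $r=1$ almost everywhere.
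\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We assume that $\lambda=1$. For (a), recall that $P$ has norm at most $(Cq)^d$ on $L^q(\T^d)$ when $q\geq2$. Since $p-1<1$, repeated use of \eqref{eq:EL} shows that $\varphi$ is in $L^q(\T^d)$ for every $q<\infty$. It then gives $\|\varphi\|_q\leq(Cq)^d\|\varphi\|_q^{p-1}$.

For (b), we use an inequality of Iwaniec and Sbordone \cite{IS}. If a linear operator $T$ has norm at most $C_0$ on $L^s$ for $2\leq s\leq2p$, if $Tf=0$, and if $q=p+\delta$ with $\delta>0$ small, then
\[\|T(|f|^\delta f)\|_{q/(1+\delta)}\leq C(p,C_0)\,\delta\,\|f\|_q^{1+\delta}.\]
Let $\Pi_n$ be the Fourier projection onto the frequencies in $\{0,\ldots,n\}^d$. These projections are uniformly bounded on $L^s$ for $2\leq s\leq 2p$. By \eqref{eq:EL}, $\varphi$ is the unique minimizer in $H^p(\T^d)$ of $\frac1p\|f\|_p^p-\mre\langle f,\varphi\rangle$. The minimizers $\varphi_n$ in the range of $\Pi_n$ therefore converge weakly to $\varphi$, and they satisfy $\Pi_n(|\varphi_n|^{p-2}\varphi_n)=\Pi_n\varphi$. With $h_n:=|\varphi_n|^\delta\varphi_n$, we obtain
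\begin{align*}
\|\varphi_n\|_q^q&=\big\langle|\varphi_n|^{p-2}\varphi_n,(\Id-\Pi_n)h_n\big\rangle+\langle\varphi,\Pi_nh_n\rangle\\
&\leq C\delta\|\varphi_n\|_q^q+C\|\varphi\|_{q/(p-1)}\|\varphi_n\|_q^{1+\delta}.
\end{align*}
If $C\delta\leq1/2$ and $q/(p-1)\leq p$, then $\|\varphi_n\|_q$ is bounded, so $\varphi$ is in $H^q(\T^d)$.
\end{proof}

\section{Peaks in the plane}\label{sec:peaks}
Let $A$ be the Wiener algebra of functions
\[f(x,y)=\iint_{\R^2}\widehat f(\xi,\eta)e^{i(x\xi+y\eta)}\,d\xi\, d\eta,\qquad\|f\|_A:=\|\widehat f\,\|_{L^1(\R^2)}<\infty.\]
Let $P_\pm$ be the operator that restricts $\widehat f$ to $\{\pm\xi\eta>0\}$. These two operators are contractions on $A$ and preserve real functions. If $\mathsf H$ denotes the Hilbert transform, with symbol $-i\sgn\xi$, then $2P_\pm=\Id\mp\mathsf H_1\mathsf H_2$. We set $\Psi(u):=\Phi(e^u)$ and $u_*:=\log r_*$, so that $\Psi'>0$ on $(u_*,\infty)$.

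\begin{theorem}\label{thm:peak}
Suppose that $u_0>u_*$, that $\Psi(u_0)<G_0<0$, and that $M>0$. There are real functions $u$ and $G$ on $\R^2$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] The functions $u-u_0$ and $G-G_0$ belong to $A$ along with all their derivatives, and $P_-(u-u_0)=P_+(G-G_0)=0$.
\item[(ii)] We have $u\geq u_*+c$ and $G\geq\Psi(u)$ everywhere, and $G\leq-c$ wherever $G>\Psi(u)$.
\item[(iii)] We have $u(0,0)\geq M$.
\end{enumerate}
\end{theorem}

We first set up a calculus for slowly varying functions. Let $\mathscr D$ be the space of smooth real functions on $\R^2$ supported in $[0,1]^2$. Let $\mathscr U$ be the space of smooth real functions $U(s,t)$ that vanish for $\min(s,t)\leq0$, are independent of $s$ for $s\geq1$, and are independent of $t$ for $t\geq1$. If $U$ is in $\mathscr U$, then the mixed derivative $U_{st}$ is in $\mathscr D$. For $U$ in $\mathscr U$, $Y$ in $\mathscr D$, and $0<\eps<1$, we define
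\[[U,Y](x,y):=U(s,t)+\eps^2\sgn(xy)\,Y(s,t),\qquad s=\eps\log\frac1{|x|},\quad t=\eps\log\frac1{|y|}.\]
This function extends across the axes to an element of $C_c^\infty(\R^2)$. We also need the probability density
\[\mu(\xi):=\frac1\pi\int_0^1\frac{e^{s/\eps}}{e^{2s/\eps}+\xi^2}\,ds.\]

\begin{lemma}\label{lem:calculus}
Let $U$ be in $\mathscr U$ and $Y$ in $\mathscr D$.
\begin{enumerate}
\item[(a)] The modulus of the Fourier transform of $[U,Y]$ is at most
\[C(\|U\|_{C^4}+\|Y\|_{C^4})\,\mu(\xi)\mu(\eta)\]
for an absolute constant $C$.
\item[(b)] We have $\big\|P_\pm\big[U,\pm\frac{\pi^2}4U_{st}\big]\big\|_A=O(\eps)$ as $\eps\to0$.
\item[(c)] If $F$ is smooth near the range of $U$ and $F(0)=0$, then
\[F([U,Y])=[F(U)+U_\eps,\,F'(U)Y+Y_\eps]\]
for small $\eps$, where $U_\eps$ and $Y_\eps$ are in $\mathscr D$ and have $C^4$ norms $O(\eps^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in P\'olya's criterion for positive definite functions, we use superpositions of dilates. For $k$ in $\mathscr D$ and tempered distributions $\phi,\psi$ on $\R$, set
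\[\mathscr I(k;\phi,\psi):=\iint k(s,t)\,\phi(e^{s/\eps}x)\,\psi(e^{t/\eps}y)\,ds\,dt.\]
With $D:=x\frac d{dx}$, integration by parts gives
\begin{equation}\label{eq:parts}
\mathscr I(k;D\phi,\psi)=-\eps\mathscr I(k_s;\phi,\psi),
\end{equation}
and similarly in the second variable. Call $\phi$ \emph{good} if $|\widehat\phi(\xi)|\leq C/(1+\xi^2)$. If $\phi$ and $\psi$ are good, then the Fourier transform of $\mathscr I(k;\phi,\psi)$ is bounded by $C\|k\|_\infty\mu(\xi)\mu(\eta)$.

The functions $\phi_0(x):=(1-|x|)_+$ and $\phi_1(x):=x\phi_0(x)$ are good, and
\[(1-D)\phi_0=\mathbf 1_{[-1,1]},\qquad(1-D)(2-D)\phi_1=\delta_1-\delta_{-1}.\]
Directly from the definitions,
\[[U,Y]=\mathscr I\big(U_{st};\mathbf 1_{[-1,1]},\mathbf 1_{[-1,1]}\big)+\mathscr I\big(Y;\delta_1-\delta_{-1},\delta_1-\delta_{-1}\big).\]
Hence \eqref{eq:parts} yields
\begin{equation}\label{eq:rep}
[U,Y]=\mathscr I(\mathscr L_1U_{st};\phi_0,\phi_0)+\mathscr I(\mathscr L_1\mathscr L_2Y;\phi_1,\phi_1),
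\end{equation}
where $\mathscr L_j:=(j+\eps\partial_s)(j+\eps\partial_t)$. This proves (a).

For (b), consider the good odd function $\psi:=\mathsf H\phi_0-\pi\phi_1$. We have
\[\mathsf H\psi(0)=-\phi_0(0)+\int_\R\frac{\phi_1(x)}x\,dx=0,\]
which means that $\widehat\psi$ has integral $0$ over each half-line. The formula $\widehat{\phi_2}(\xi):=-\xi^{-1}\int_0^\xi\widehat\psi$ therefore defines a good function, and $\mathsf H\phi_0=\pi\phi_1+D\phi_2$. By \eqref{eq:parts} and \eqref{eq:rep}, the four functions
\[\mathsf H_1\mathsf H_2[U,0],\qquad\mathscr I(U_{st};\mathsf H\phi_0,\mathsf H\phi_0),\qquad\pi^2\mathscr I(U_{st};\phi_1,\phi_1),\qquad\big[0,\tfrac{\pi^2}4U_{st}\big]\]
differ by $O(\eps)$ in $A$. Thus $[U,\pm\frac{\pi^2}4U_{st}]=2P_\mp[U,0]+O(\eps)$, and (b) follows.

Finally, (c) follows from Taylor's formula and the identity
\[F([U,Y])=\left[\frac{F(U+\eps^2Y)+F(U-\eps^2Y)}2,\ \frac{F(U+\eps^2Y)-F(U-\eps^2Y)}{2\eps^2}\right].\qedhere\]
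\end{proof}

The next lemma inverts the linearized problem uniformly in $\eps$. We write $T_\kappa f:=P_+(\kappa f)$ for $f$ in $P_+A$.

\begin{lemma}\label{lem:toeplitz}
For every $C_0\geq1$ there are $\eps_0,C_1>0$ such that the following holds when $0<\eps<\eps_0$. Suppose that $\kappa=\kappa_0+k_1$ and $1/\kappa=1/\kappa_0+k_2$, where $\kappa_0$ is a constant in $[1/C_0,C_0]$ and $|\widehat{k_j}(\xi,\eta)|\leq C_0\mu(\xi)\mu(\eta)$ for $j=1,2$. Then $T_\kappa$ is invertible on $P_+A$, and $\|T_\kappa^{-1}\|\leq C_1$.
\end{lemma}

\begin{proof}
Set $K:=64C_0^2$. Let $\sigma(\xi)$ be the point of $[0,1]$ closest to $\eps\log|\xi|$, and set $\varrho(\xi):=e^{-K\sigma(\xi)}$. We claim that if $\eps$ is small, then
\begin{equation}\label{eq:schur}
\int_\R\varrho(\xi+\zeta)\mu(\zeta)\,d\zeta\leq2\varrho(\xi),\qquad\int_{|\zeta|\geq|\xi|}\varrho(\xi+\zeta)\mu(\zeta)\,d\zeta\leq\frac2K\varrho(\xi)
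\end{equation}
for all $\xi\neq0$. Observe that $\mu$ is the density of $\zeta=e^{S/\eps}X$, where $S$ is uniform on $[0,1]$ and $X$ is an independent Cauchy variable. Hence $\eps\log|\zeta|=S+\eps\log|X|$ has density at most $1$, and it falls outside $[0,1]$ with probability $O(\eps)$. In particular, the set $|\xi|/2\leq|\zeta|\leq2|\xi|$ contributes $O(\eps)$ to both integrals. Outside this set we have $|\xi+\zeta|\geq\frac12\max(|\xi|,|\zeta|)$, so
\[\varrho(\xi+\zeta)\leq2^{K\eps}\min(\varrho(\xi),\varrho(\zeta)).\]
The two integrals in \eqref{eq:schur} are therefore at most
\[2^{K\eps}\varrho(\xi)+O(\eps)\qquad\text{and}\qquad2^{K\eps}\int_{\sigma(\xi)}^1e^{-Ks}\,ds+O(\eps),\]
respectively. The claim follows because $\varrho\geq e^{-K}$.

We now give $A$ the norm $\iint|\widehat f(\xi,\eta)|\varrho(\xi)\varrho(\eta)\,d\xi\,d\eta$, which is equivalent to the original norm within a factor $e^{2K}$. By \eqref{eq:schur}, multiplication by $k_j$ has norm at most $4C_0$. If adding $(\zeta_1,\zeta_2)$ to $(\xi,\eta)$ changes the sign of $\xi\eta$, then $|\zeta_1|\geq|\xi|$ or $|\zeta_2|\geq|\eta|$. Hence \eqref{eq:schur} also shows that $P_-k_jP_+$ has norm at most $8C_0/K$. Consequently,
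\[\Id-T_\kappa T_{1/\kappa}=P_+k_1P_-k_2P_+\qquad\text{and}\qquad\Id-T_{1/\kappa}T_\kappa=P_+k_2P_-k_1P_+\]
have norm at most $1/2$, and a Neumann series completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Set $\Psi_0(u):=\Psi(u_0+u)-G_0$, so that $\Psi_0(0)<0$. Choose $u_1>0$ such that $0<\Psi_0(u_1)<-G_0$. There is a smooth function $\chi$ with $0<\chi<1$ on $(0,u_1)$, with $\chi=0$ elsewhere, and with $\int\chi\Psi_0'=-\Psi_0(0)$. Define
\[\Gamma(u):=\Psi_0(u)+\int_u^\infty\chi\Psi_0'.\]
Then $\Gamma(0)=0$ and $\Gamma'>0$ on $[0,\infty)$. Moreover, $\Gamma>\Psi_0$ on $(-\infty,u_1)$ and $\Gamma=\Psi_0$ on $[u_1,\infty)$.

We begin by constructing an approximate solution. Set $V(u):=\int_0^u\sqrt{\Gamma'}$ for $u\geq0$, and set $M_1:=M+1-u_0$. Let $\theta$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\Lambda$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $V^{-1}$ on $[V(u_1/2),\infty)$. The function
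\[U(s,t):=\Lambda\big(V(M_1)(\theta(s)+\theta(t)-1)\big)\]
is in $\mathscr U$ and satisfies $0\leq U\leq U(1,1)=M_1$. On the open set where $U>u_1/2$, it solves the wave equation $V(U)_{st}=0$. Hence
\[Z:=\frac{\pi^2}4\big(\Gamma(U)_{st}+\Gamma'(U)U_{st}\big)=\frac{\pi^2}2\sqrt{\Gamma'(U)}\,V(U)_{st}\]
is an element of $\mathscr D$ that vanishes on this set. We define
\[u_\eps:=\big[U,-\tfrac{\pi^2}4U_{st}\big],\qquad G_\eps:=\Gamma(u_\eps)+[0,Z],\qquad\gamma_\eps:=G_\eps-\Psi_0(u_\eps).\]
On the support of $[0,Z]$ we have $u_\eps\leq u_1/2+O(\eps^2)$, so $(\Gamma-\Psi_0)(u_\eps)$ is bounded below there by a positive constant. For small $\eps$, it follows that
\begin{equation}\label{eq:defect}
\gamma_\eps\geq0\quad\text{everywhere},\qquad\gamma_\eps=0\quad\text{wherever }u_\eps\geq u_1.
\end{equation}
By Lemma~\ref{lem:calculus} (a) and (c), $G_\eps=[\Gamma(U),\frac{\pi^2}4\Gamma(U)_{st}]+O(\eps^4)$ in $A$. Part (b) then gives
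\begin{equation}\label{eq:residual}
\|P_-u_\eps\|_A+\|P_+G_\eps\|_A=O(\eps).
\end{equation}

We next remove the errors in \eqref{eq:residual} while keeping $\gamma_\eps$ fixed. For $w$ in $A$, we have $\Psi_0(u_\eps+w)+\gamma_\eps=G_\eps+\kappa w+R(w)$, where $\kappa:=\Psi_0'(u_\eps)$ and
\[R(w):=e^{a(u_0+u_\eps)}(e^{aw}-1-aw)-e^{b(u_0+u_\eps)}(e^{bw}-1-bw).\]
Since $\Psi_0'>0$ near $[0,M_1]$, Lemma~\ref{lem:calculus} (a) and (c) show that Lemma~\ref{lem:toeplitz} applies to $\kappa$ with $C_0$ independent of $\eps$. They also show that
\[\|R(w)-R(w')\|_A\leq C(\|w\|_A+\|w'\|_A)\|w-w'\|_A\]
in the unit ball of $A$, with $C$ independent of $\eps$. By \eqref{eq:residual}, the map
\[w_+\mapsto-T_\kappa^{-1}P_+\big(G_\eps-\kappa P_-u_\eps+R(w_+-P_-u_\eps)\big)\]
is therefore a contraction of a ball of radius $O(\eps)$ in the space of real functions in $P_+A$. If $w_+$ is its fixed point, then $f:=P_+u_\eps+w_+$ satisfies
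\[P_-f=0,\qquad P_+(\Psi_0(f)+\gamma_\eps)=0,\qquad\|f-u_\eps\|_A=O(\eps).\]
We set $u:=u_0+f$ and $G:=\Psi(u)+\gamma_\eps$. Then $u\geq u_0-O(\eps)$ and $u(0,0)=M+1+O(\eps)$. By \eqref{eq:defect}, we have $G\geq\Psi(u)$, and $G\leq G_0+\Psi_0(u_1)+O(\eps)$ wherever this inequality is strict. Thus (ii) and (iii) hold when $\eps$ is small.

To prove smoothness, we use Angenent's parameter trick \cite{Angenent}. Let $\tau_h$ denote translation by $h$. Since $\Psi_0$ is entire and $\gamma_\eps+\Psi_0(0)$ is in $C_c^\infty(\R^2)$, the map $(h,g)\mapsto P_+(\Psi_0(g)+\tau_h\gamma_\eps)$ is smooth from $\R^2\times P_+A$ to $P_+A$. It vanishes at $(h,\tau_hf)$ for every $h$. Its derivative in $g$ at $(0,f)$ is $T_\kappa+O(\eps)$, which is invertible. By the implicit function theorem, the continuous map $h\mapsto\tau_hf$ is smooth near $0$ with values in $A$. This proves (i).
\end{proof}

\section{Subsolutions on the torus}\label{sec:sub}
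From now on we work on $\T^2$. Here $P_+$ is the Fourier projection onto the frequencies $\alpha$ with $\alpha_1\alpha_2\geq0$, and $P_-:=\Id-P_+$. The words symmetric and antisymmetric refer to the interchange of $z_1$ and $z_2$, and we set $\Delta:=z_1-z_2$.

By a \emph{pair} $(v,\vartheta)$ we mean two smooth, real, symmetric functions on $\T^2$. With a pair we associate
\[r:=|\Delta|e^v,\qquad G:=|\Delta|^2\vartheta,\qquad\gamma:=\vartheta-|\Delta|^{a-2}e^{av}+|\Delta|^{b-2}e^{bv}.\]
Off the diagonal, $\gamma=(G-\Phi(r))/|\Delta|^2$. On the diagonal, $\gamma$ is defined by continuity, and it equals $+\infty$ if $p<2$. Given $c>0$, we call the pair \emph{$c$-admissible} if
\begin{enumerate}
\item[(A1)] $\gamma\geq0$ everywhere;
\item[(A2)] $\vartheta\leq-c$ wherever $\gamma>0$;
\item[(A3)] $\gamma\geq c$ wherever $r\leq r_*+c$.
\end{enumerate}
Note that then $r<1$ wherever $\gamma>0$. A \emph{subsolution} is a pair that is $c$-admissible for some $c>0$ and satisfies $P_-v=P_+G=0$. The relation to \eqref{eq:weak} is as follows.

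\begin{lemma}\label{lem:weak}
Let $(v,\vartheta)$ be a subsolution, and set $f:=2Pv-\widehat v(0)$ and $\varphi:=\Delta e^f$. Then $|\varphi|=r$, and $\int_{\T^2}Gg/\varphi\,dm_2=0$ for every analytic polynomial $g$.
\end{lemma}

\begin{proof}
We have $\mre f=v$ because $P_-v=0$. Since $G/\varphi$ is bounded and antisymmetric, we may replace $g$ by its antisymmetric part. This is $\Delta g_1$ for an analytic polynomial $g_1$, and $\int Gg_1e^{-f}\,dm_2=0$ because $P_+G=0$.
\end{proof}

To measure how far a subsolution is from a solution, we set
\[\Theta(r,G):=\min\{|\log(t/r)|\,:\,t>0,\ \Phi(t)=G\},\qquad\mathscr E(v,\vartheta):=\int_{\T^2}\Theta(r,G)\,dm_2.\]
The function $\Theta$ is continuous on $(0,\infty)\times[\Phi(r_*),\infty)$, and $\Theta(r,G)\leq|\log r|+C$ when $G$ stays bounded. Hence $\mathscr E$ is continuous under bounded almost everywhere convergence of admissible pairs.

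Our constructions will satisfy the spectral conditions only approximately, and the next lemma corrects this. A sequence of functions indexed by $N$ is called \emph{negligible} if its $C^k$ norm is $O(N^{-k})$ for every $k$.

\begin{lemma}\label{lem:correct}
Fix $c>0$, and let $(v_N,\vartheta_N)$ be $c$-admissible pairs such that
\[|\partial^\alpha v_N|+|\partial^\alpha\vartheta_N|\leq C_\alpha N^{|\alpha|}\]
for every $\alpha$ in $\mathbb N_0^2$. If $P_-v_N$ and $P_+G_N$ are negligible, then for large $N$ there are subsolutions $(v_N',\vartheta_N')$ such that $v_N'-v_N$ and $\vartheta_N'-\vartheta_N$ tend uniformly to $0$.
\end{lemma}

\begin{proof}
The weight $|\Delta|^2$ vanishes on the diagonal, and we deal with this by multiplying the unknown by $\Delta$. Let $Q$ be the Fourier projection onto
\[S:=\{\alpha\,:\,\alpha_1,\alpha_2\geq0\}\cup\{\alpha\,:\,\alpha_1,\alpha_2\leq1\}.\]
For $\alpha$ in $S$, the function $s_\alpha:=(z_1^{\alpha_1}z_2^{\alpha_2}-z_1^{\alpha_2}z_2^{\alpha_1})/\Delta$ is, up to sign, a sum of $|\alpha_1-\alpha_2|$ monomials of degree $\alpha_1+\alpha_2-1$ in the range of $P_+$. These functions span the symmetric trigonometric polynomials in that range. For any pair, $2\widehat{\Delta\vartheta}(\alpha)=\langle G,s_\alpha\rangle$. It follows that $Q(\Delta\vartheta_N)$ is negligible, and that $Q(\Delta\vartheta)=0$ implies $P_+G=0$. It also follows that $P_-(w/\Delta)=0$ when $w$ is smooth and antisymmetric and $Qw=w$.

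Let $W^k$ be the $L^2$ Sobolev space of order $k$ on $\T^2$. Let $X$ be the real subspace of $W^3$ consisting of the antisymmetric functions $w$ with $w=-z_1z_2\overline w$. It is preserved by $Q$. If $w$ is in $X$, then $w/\Delta$ is real and symmetric, and $\|w/\Delta\|_\infty\leq C\|w\|_{C^1}\leq C\|w\|_{W^3}$.

Fix a smooth function $\chi_0$ with values in $[0,1]$ that equals $0$ on $[0,r_*+c/2]$ and $1$ on $[r_*+c,\infty)$. Set $\chi:=\chi_0(r_N)$. On the support of $\chi$, the function $|\Delta|$ is bounded below uniformly in $N$. We define
\[B(z,w):=(1-\chi)w+\chi\,\frac{\Delta}{|\Delta|^2}\Big(r_N^a\big(e^{aw/\Delta}-1\big)-r_N^b\big(e^{bw/\Delta}-1\big)\Big).\]
This function is smooth in $z$ and entire in $w$, and $w\mapsto B(\cdot,w)$ maps $X$ to $X$. Write $B(\cdot,w)=\kappa w+R(w)$, where
\[\kappa:=1-\chi+\chi\,r_N\Phi'(r_N)/|\Delta|^2.\]
Then $\kappa$ is bounded below by a positive constant independent of $N$, and $\|\kappa\|_{W^3}\leq CN^3$. Since $W^3$ is an algebra, we have in its unit ball
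\[\|R(w)-R(w')\|_{W^3}\leq CN^3(\|w\|_{W^3}+\|w'\|_{W^3})\|w-w'\|_{W^3}.\]

The operator $Tw:=Q(\kappa w)$ is positive on $QL^2$, with a uniformly bounded inverse. If $\delta_h$ is a difference quotient and $\tau_h$ the corresponding translation, then
\[T\delta_hw=\delta_hTw-Q(\delta_h\kappa\cdot\tau_hw).\]
Functions in $W^2$ are multipliers of $W^0$, $W^1$, and $W^2$. Three applications of this identity therefore show that $T$ is invertible on $QW^3$, with $\|T^{-1}\|\leq C(1+\|\kappa\|_{W^3})^3\leq CN^9$. The inverse preserves $QX$, since $T$ commutes with the two involutions that define $X$.

Set $w_0:=-\Delta P_-v_N$, which is negligible. For large $N$, the map
\[w_1\mapsto-T^{-1}Q\big(\Delta\vartheta_N+\kappa w_0+R(w_0+w_1)\big)\]
is a contraction of the ball of radius $N^{-13}$ in $QX$. If $w_1$ is its fixed point and $w:=w_0+w_1$, then
\begin{equation}\label{eq:fixed}
Q\big(\Delta\vartheta_N+B(\cdot,w)\big)=0.
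\end{equation}
The function $\partial_wB(\cdot,w)$ is in $W^3$, real, and uniformly close to $\kappa$. By the argument used for $T$, the linearization of \eqref{eq:fixed} in $w_1$ is thus invertible on all of $QW^3$. Translating \eqref{eq:fixed} and applying the implicit function theorem, as at the end of Section~\ref{sec:peaks}, we see that $w_1$ is smooth.

We now define the pair
\[v_N':=v_N+w/\Delta=P_+v_N+w_1/\Delta,\qquad\vartheta_N':=\vartheta_N+B(\cdot,w)/\Delta.\]
It differs from $(v_N,\vartheta_N)$ by $o(1)$ uniformly. By \eqref{eq:fixed} and the first paragraph of the proof, $P_-v_N'=P_+G_N'=0$. Wherever $\chi=1$, the definition of $B$ gives $\gamma_N'=\gamma_N$. Wherever $r_N\leq r_*+c$, we have $\gamma_N\geq c$ and hence $\gamma_N'\geq(1-o(1))\gamma_N-o(1)\geq c/2$. These two cases cover $\T^2$, so the new pair is $c/2$-admissible for large $N$.
\end{proof}

Our first modification inserts a peak.

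\begin{lemma}\label{lem:insert}
Let $(v,\vartheta)$ be a subsolution and let $M>0$. There is a uniformly bounded sequence of subsolutions $(v_N',\vartheta_N')$ with $\max r_N'\geq e^{M-1}$ that converges to $(v,\vartheta)$ locally uniformly outside two points at which $r<1$.
\end{lemma}

\begin{proof}
The open set $\{\gamma>0\}$ contains the diagonal. It is not all of $\T^2$, because of (A2) and the fact that $G$ has mean $0$. On its boundary we have $r>r_*$ by (A3). It therefore contains a point $z^0$ with $r(z^0)>r_*$. We apply Theorem~\ref{thm:peak} with $u_0:=\log r(z^0)$ and $G_0:=G(z^0)$. The resulting functions can be written as
\[u_0+\mre f^+\qquad\text{and}\qquad G_0+\mre f^-,\]
where $f^\pm$ and its derivatives are in $A$, and $\widehat{f^\pm}$ is supported in $\{\xi\geq0,\ \pm\eta\geq0\}$. In particular, $f^\pm$ tends to $0$ at infinity.

To localize, we need a Schwartz function $\omega$ on $\R$ with spectrum in $[1,\infty)$ such that $\omega-1$ vanishes to infinite order at $0$. Take a Schwartz function $\omega_0$ with spectrum in $[1,\infty)$ and $\omega_0(0)=1$, and set $\omega(x):=\sum_{k\geq0}c_kx^k\omega_0(\lambda_kx)$. As in Borel's lemma, we choose $c_k$ to fix the $k$th Taylor coefficient, and then $\lambda_k\geq1$ so large that the series converges in the Schwartz space.

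Let $\beta$ be a real function in $C_c^\infty(\R^2)$ that equals $1$ on the unit disc. We set $\omega_N^\pm(x,y):=\omega(\sqrt Nx)\,\omega(\pm\sqrt Ny)$ and
\[\widetilde\omega_N^\pm:=\beta(N^{3/4}\cdot)+\big(\beta(N^{1/4}\cdot)-\beta(N^{3/4}\cdot)\big)\omega_N^\pm.\]
By the flatness and the decay of $\omega$, every Schwartz seminorm of $\widetilde\omega_N^\pm-\omega_N^\pm$ is $O(N^{-k})$ for every $k$.

We use the coordinates $z=(z_1^0e^{ix},z_2^0e^{iy})$. Choose $h^\pm$ in $C_c^\infty(\R^2)$ such that $h^+=u_0-\log r$ and $h^-=G_0-G$ near the origin, and set
\[g_N^\pm:=\widetilde\omega_N^\pm\cdot\big(f^\pm(N\cdot)+h^\pm\big).\]
We claim that the Fourier transform of $g_N^\pm$ is $O(N^{-k}(1+|\xi|+|\eta|)^{-k})$ for every $k$ outside the open quadrant $\{\xi>0,\ \pm\eta>0\}$. To see this, we may replace $\widetilde\omega_N^\pm$ by $\omega_N^\pm$. The spectrum of $\omega_N^\pm$ lies in that quadrant, at distance at least $\sqrt N$ from its boundary. The same is then true of $\omega_N^\pm f^\pm(N\cdot)$, and the estimate for $\omega_N^\pm h^\pm$ follows from the rapid decay of $\widehat{h^\pm}$ and $\widehat\omega$.

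The supports of $g_N^\pm$ shrink to the origin, so for large $N$ we may regard $g_N^\pm$ as functions on $\T^2$. We define $(v_N,\vartheta_N)$ by adding $\mre g_N^+$ to $v$ and $\mre g_N^-$ to $G$ near $z^0$, and by making the symmetric change near $(z_2^0,z_1^0)$. By the claim, $P_-v_N$ and $P_+G_N$ are negligible. In the disc of radius $N^{-3/4}$ about $z^0$, we have
\[\log r_N=u_0+\mre f^+(N\cdot),\qquad G_N=G_0+\mre f^-(N\cdot).\]
Hence (A1)--(A3) hold in this disc, uniformly in $N$, by Theorem~\ref{thm:peak} (ii). Outside the disc, $g_N^\pm$ tends uniformly to $0$, and on its support $\gamma$ and $-\vartheta$ are bounded below by a positive constant. The pairs are therefore $c$-admissible with $c$ independent of $N$. Since $r_N(z^0)\geq e^M$, Lemma~\ref{lem:correct} completes the proof.
\end{proof}

Our second modification is the convex integration step. It makes $\mathscr E$ small and leaves the peaks essentially unchanged. Property (iii) is needed only for Theorem~\ref{thm:main} (c).

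\begin{lemma}\label{lem:laminate}
Let $(v,\vartheta)$ be a subsolution, and let $J$ be a compact subset of $([1,\infty)\setminus\{2,p\})\times\R$. There is $\rho>0$ such that for every $\delta>0$ we can find a subsolution $(v',\vartheta')$ with
\begin{enumerate}
\item[(i)] $\|v'-v\|_1\leq2\mathscr E(v,\vartheta)+\delta$ and $\mathscr E(v',\vartheta')\leq\delta$;
\item[(ii)] $|\log^+r'-\log^+r|\leq\delta$ everywhere;
\item[(iii)] $\|P((r')^q-\lambda(r')^2)\|_2\geq\rho$ for every $(q,\lambda)$ in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set $\{\gamma>0\}$ with the diagonal removed. On $\Omega$ we have $\Phi(r)<G<0$. The equation $\Phi(t)=G$ therefore has two solutions $r_\pm=re^{\pm s_\pm}$ that are smooth on $\Omega$, with $s_\pm>0$ and $r_+<1$. By (A2), $r_-^b\geq|G|\geq c|\Delta|^2$, so $s_++s_-$ is integrable.

Set $\sigma:=s_-/(s_++s_-)$. For $z$ in $\Omega$ and $\zeta$ in $\T$, let $L(z,\zeta)$ equal $s_+(z)$ if $|\arg\zeta|<\pi\sigma(z)$ and $-s_-(z)$ otherwise. Then $L$ has mean $0$ in $\zeta$, and
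\begin{equation}\label{eq:L1}
\int_\Omega\int_\T|L|\,dm_1\,dm_2=\int_\Omega\frac{2s_+s_-}{s_++s_-}\,dm_2\leq2\mathscr E(v,\vartheta).
\end{equation}
Choose symmetric functions $\chi_j$ in $C_c^\infty(\Omega)$ with $0\leq\chi_j<1$ and $\chi_j\to1$ on $\Omega$. Let $L_j$ be $\chi_j$ times the $j$th Fej\'er mean of $L$ in the variable $\zeta$. Then $L_j$ is a trigonometric polynomial in $\zeta$ without constant term, and its coefficients are in $C_c^\infty(\Omega)$. On $\Omega\times\T$ we have $-s_-<L_j<s_+$ everywhere and $L_j\to L$ almost everywhere.

For fixed $j$, we keep $\vartheta$ and set
\[v_N(z):=v(z)+L_j\big(z,(z_1z_2)^N\big).\]
The functions $P_-v_N$ are negligible, since the coefficients of $L_j$ are smooth. The pairs $(v_N,\vartheta)$ are admissible uniformly in $N$, since $\Phi(re^{L_j})<G$ on the compact set $\operatorname{supp}\chi_j\times\T$. Let $(v_N',\vartheta_N')$ be the subsolutions given by Lemma~\ref{lem:correct}. They satisfy (ii) for large $N$ because $\log^+r_N=\log^+r$.

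If $h$ is continuous on $\T^2\times\T$, then the mean of $h(z,(z_1z_2)^N)$ tends to the mean of $h$. Hence $\|v_N'-v\|_1\to\|L_j\|_1$, which is at most $2\mathscr E(v,\vartheta)$ by \eqref{eq:L1}. Using the logarithmic bound for $\Theta$ near the diagonal, we also get
\[\lim_{N\to\infty}\mathscr E(v_N',\vartheta_N')=\int_\Omega\int_\T\Theta(re^{L_j},G)\,dm_1\,dm_2.\]
The integrand is at most $s_++s_-$ and tends to $0$ almost everywhere as $j\to\infty$. Thus (i) holds if we take first $j$ and then $N$ large.

For (iii), we test against $(z_1z_2)^Ng$, where $g$ is a trigonometric polynomial. This product is analytic for large $N$, so
\[\liminf_{N\to\infty}\big\|P\big((r_N')^q-\lambda(r_N')^2\big)\big\|_2\geq\left\|\int_\T\big((re^{L_j})^q-\lambda(re^{L_j})^2\big)\,\overline\zeta\,dm_1(\zeta)\right\|_2.\]
As $j\to\infty$, the right-hand side tends to the $L^2(\Omega)$ norm of
\begin{equation}\label{eq:jump}
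\frac{\sin\pi\sigma}\pi\big(r_+^q-r_-^q-\lambda(r_+^2-r_-^2)\big).
\end{equation}
All these norms are equicontinuous functions of $(q,\lambda)$ in $J$. It is therefore enough to show that \eqref{eq:jump} never vanishes identically. Suppose that it does. As $z$ approaches the diagonal, $G\to0$, so $r_-\to0$ and $r_+\to1$. This forces $\lambda=1$. At a fixed point of $\Omega$, each of $t^q-t^2$ and $t^p-t^2$ then takes the same value at $r_-$ as at $r_+$. A nontrivial linear combination of $t^q$, $t^p$, and $t^2$ thus vanishes at the three points $r_-$, $r_+$, and $1$. This contradicts Descartes' rule of signs.
\end{proof}

\section{An unbounded Hilbert point in \texorpdfstring{$H^p(\T^2)$}{Hp(T2)}}\label{sec:proof}
We will apply Lemmas~\ref{lem:insert} and~\ref{lem:laminate} alternately. The starting point is a perturbation of $\ell\Delta$, where $\ell$ is the unique positive number such that $\Phi(\ell|\Delta|)$ has mean $0$.

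\begin{lemma}\label{lem:start}
For every $\delta>0$ there is a subsolution $(v,\vartheta)$ such that $v$ is constant, $|v-\log\ell|\leq\delta$, and $\mathscr E(v,\vartheta)\leq\delta$.
\end{lemma}

\begin{proof}
Fix $t_1$ in $(r_*,1)$. Choose smooth functions $\psi_j$ on $[0,\infty)$ such that
\[\Phi(t)/t^2<\psi_j(t^2)<0\quad\text{for }0\leq t<t_1,\qquad\psi_j(t^2)=\Phi(t)/t^2\quad\text{for }t\geq t_1,\]
and such that $\Phi_j(t):=t^2\psi_j(t^2)$ converges uniformly to $\Phi$. At $t=0$, the quotient $\Phi(t)/t^2$ is understood as its limit. The mean of $\Phi(t|\Delta|)$ changes sign at $t=\ell$, so for large $j$ there are $\ell_j\to\ell$ such that $\Phi_j(\ell_j|\Delta|)$ has mean $0$.

Set $v:=\log\ell_j$ and $\vartheta:=\ell_j^2\psi_j(\ell_j^2|\Delta|^2)$. This pair is admissible. Since $G=\Phi_j(\ell_j|\Delta|)$ is a function of $z_1\overline{z_2}$ with mean $0$, we have $P_+G=0$. Finally, $\mathscr E(v,\vartheta)\to0$ as $j\to\infty$ by dominated convergence.
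\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation \eqref{eq:EL} is unaffected by adding variables on which $\varphi$ does not depend, so we may assume that $d=2$. Fix $0<\delta_0<1$ and an integer $k_0\geq8$. Let $J_0\subset J_1\subset\cdots$ be compact sets whose union is $([1,\infty)\setminus\{2,p\})\times\R$, with $4q\leq k_0+n$ for $(q,\lambda)$ in $J_n$.

We construct subsolutions $(v_n,\vartheta_n)$ and numbers $\delta_n>0$ with $\mathscr E(v_n,\vartheta_n)\leq\delta_n$ and $\delta_{n+1}\leq\delta_n/2$. We write $R_n:=\max(r_n,1)$. The first subsolution comes from Lemma~\ref{lem:start} with $\delta=\delta_0$. Given $(v_n,\vartheta_n)$, we take a late term of the sequence in Lemma~\ref{lem:insert}, with $M=n+2$. To this subsolution we apply Lemma~\ref{lem:laminate} with $J=J_n$. This gives a number $\rho_n>0$, after which we are free to choose $\delta=\delta_{n+1}$. The two lemmas allow us to arrange that
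\begin{align}
\|v_{n+1}-v_n\|_1&\leq6\delta_n,\label{eq:i1}\\
\|R_{n+1}\|_k&\leq e^{2\delta_n}\|R_n\|_k\qquad\text{for }k=1,\ldots,k_0+n,\label{eq:i2}\\
R_{n+1}&\geq e^{-2\delta_n}R_n\qquad\text{and}\qquad\max R_{n+1}\geq e^n.\label{eq:i3}
\end{align}
For \eqref{eq:i3}, note that the convergence in Lemma~\ref{lem:insert} is uniform on the compact set $\{r_n\geq1\}$.

We now specify $\delta_{n+1}$. Whatever the later choices are, \eqref{eq:i1} and \eqref{eq:i2} give
\[\|v_m-v_{n+1}\|_1\leq12\delta_{n+1}\qquad\text{and}\qquad\|R_m\|_{k_0+n}\leq e^4\|R_n\|_{k_0+n}\]
for all $m>n$. We also have
\[|r_m^q-r_{n+1}^q|\leq(R_m^q+R_{n+1}^q)\min(1,q|v_m-v_{n+1}|).\]
By H\"older's inequality and Lemma~\ref{lem:laminate} (iii), we may therefore take $\delta_{n+1}$ so small that
\begin{equation}\label{eq:i4}
\|P(r_m^q-\lambda r_m^2)\|_2\geq\rho_n/2\qquad\text{for all }m>n\text{ and all }(q,\lambda)\text{ in }J_n.
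\end{equation}

Let $\varphi_n=\Delta e^{f_n}$ be as in Lemma~\ref{lem:weak}. By \eqref{eq:i1}, the functions $v_n$ converge in $L^1(\T^2)$ to a function $v$. By \eqref{eq:kolm}, the functions $f_n$ converge in measure, and hence so do the functions $\varphi_n$. In view of \eqref{eq:i2}, they converge to a function $\varphi$ in $H^q(\T^2)$ for every $q<\infty$. In the bidisc, $f_n$ converges locally uniformly to a function whose real part is the Poisson integral of $v$. This proves (a) and (b). By \eqref{eq:i3}, we have $\max(|\varphi|,1)\geq e^{-4}R_n$ almost everywhere for every $n$. The functions $R_n$ are continuous and their maxima tend to $\infty$, so $\varphi$ is unbounded.

We next check that $\varphi$ is a Hilbert point. Along a subsequence, $\varphi_n\to\varphi$ and $\Theta(r_n,G_n)\to0$ almost everywhere. Since $|\varphi|=|\Delta|e^v$ is positive almost everywhere, it follows that $G_n/\varphi_n\to\Phi(|\varphi|)/\varphi$ almost everywhere. By (A1) and (A2), we have $|G_n|\leq|\Phi(r_n)|$. Hence $|G_n/\varphi_n|\leq R_n^{a-1}$, and these functions are bounded in $L^2(\T^2)$. We may thus pass to the limit in Lemma~\ref{lem:weak} and obtain \eqref{eq:weak}.

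Suppose that $\varphi$ is also a Hilbert point in $H^q(\T^2)$. Then $q<\infty$, since $\varphi$ is unbounded. Testing \eqref{eq:EL}, with $q$ in place of $p$, against $z^\alpha\varphi$ for $\alpha$ in $\mathbb N_0^2$, we find that $P(|\varphi|^q-\lambda|\varphi|^2)=0$. Letting $m\to\infty$ in \eqref{eq:i4}, we see that $(q,\lambda)$ lies in no $J_n$. Hence $q=2$ or $q=p$, which proves (c).

Finally, $\|v-\log\ell\|_1\leq13\delta_0$, and $\|\varphi\|_{k_0}$ is bounded by a constant that depends only on $p$. If we let $\delta_0\to0$ and $k_0\to\infty$, then \eqref{eq:kolm} shows that $\varphi/\ell$ tends to $z_1-z_2$ in measure, and hence in $H^q(\T^2)$ for every $q<\infty$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:int} identify the spaces $H^q(\T^d)$ that contain all Hilbert points in $H^p(\T^d)$ when $p<2$. For $p>2$ a gap remains.

\begin{question}
Suppose that $2<p<\infty$ and $d\geq2$. Does every Hilbert point in $H^p(\T^d)$ belong to $H^q(\T^d)$ for all $q<\infty$?
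\end{question}

The oscillations in Lemma~\ref{lem:laminate} are tied to a single exponent, as part (iii) of that lemma shows. A different method would therefore be needed for the following problem.

\begin{question}
Is there an unbounded function on some $\T^d$ that is a Hilbert point in $H^p(\T^d)$ for every $1\leq p<\infty$?
\end{question}

\end{document}
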